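\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\qbar}{\overline{\mathbb{Q}}}
\newcommand{\fpbar}{\overline{\mathbb{F}}_p}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\GSp}{\operatorname{GSp}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\hh}{\mathfrak{H}}
\newcommand{\hecke}{\mathscr{H}}
\newcommand{\class}{\mathscr{C}}
\newcommand{\types}{\mathscr{T}}
\newcommand{\oh}{\mathscr{O}}
\newcommand{\nh}{\mathscr{N}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
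\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}
\title{All Siegel Hecke eigensystems are linked by congruences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $g$ and $N$ be positive integers.  We prove that any two cuspidal
  Siegel eigenforms of genus $g$ and level $N$, of arbitrary scalar or
  vector weights, are joined by a finite chain of such eigenforms in which
  consecutive terms have congruent Hecke eigenvalues modulo some prime.
  The level is never raised, so the result applies to the full modular
  group.  The weights in the chain can be kept large, and for two forms of
  the same type at $N$ the type can be kept fixed up to conjugation.  The
  proof uses neither Galois representations nor the trace formula.  It
  applies a P\'olya-type theorem on integer-valued polynomials to the
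  Taylor coefficients of a theta function.
\end{abstract}

\maketitle

\section{Introduction}
Once the weight is allowed to vary, the Hecke eigensystems of Siegel modular
forms modulo a fixed prime $p$ satisfy many coincidences.  Ghitza, extending
work of Serre~\cite{Serre}, showed that all of them occur on the superspecial
locus~\cite{Ghitza1} and that all of them come from cusp
forms~\cite{Ghitza2}.  These theorems treat one characteristic at a time.  An
eigenform in characteristic zero has reductions in every characteristic, so
one can pass from an eigensystem (mod $p$) to an eigensystem (mod $p'$) by
lifting and reducing, and then repeat.  Our main result
(Theorem~\ref{thm:main}) is that this process reaches everything: \emph{in
each genus and each level, any two cuspidal eigenforms are linked by a finite
chain of congruences.}

The model for such a statement is Mazur's theorem that the spectrum of the
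Hecke algebra in weight two and prime level is connected (Proposition~II.10.6
of~\cite{Mazur}), which rests on the irreducibility of the theta divisor of a
Jacobian.  Chains of congruences are the framework of the proof of Serre's
conjecture~\cite{KW} and of Dieulefait's proof of non-solvable base
change~\cite{Dieulefait}.  Dieulefait and Pacetti~\cite{DP} proposed
connectedness as a general route to functoriality, and studied it for Hilbert
modular forms.  These arguments depend either on curves or on the scarcity of
two-dimensional Galois representations with little ramification.  Neither is
available in large genus, and we know of no earlier connectedness theorem for
Siegel cusp forms of arbitrary genus, even in level one.

Our method is different.  If the theorem failed, there would be a nontrivial
Hecke projector which is integral at every prime, in all weights at once.  It
would also be orthogonal for the Petersson product.  We show that these two
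properties force it to preserve divisibility by the Jacobi theta function of
an even unimodular lattice, and that only a trivial projector can do so.
Several classical ideas enter: P\'olya's theorem on integer-valued entire
functions~\cite{Polya} (see~\cite{Gramain} for the Gaussian integers), Katz's
divided congruences between forms of different weights~\cite{Katz}, and the
Taylor expansion of Jacobi forms~\cite{EZ}.

The result has two limitations.  We get no upper bound for the weights in the
chain, so connectedness in a single weight is not proved here.  We also do
not control the primes that occur, so the theorem cannot be fed directly into
automorphy lifting theorems that have hypotheses on the prime and the weight.

In \S\ref{sect:elliptic} we discuss the case $g=1$ and use it to outline the
argument.  Section~\ref{sect:forms} collects what we need about cusp forms,
and \S\ref{sect:eigen} states the main theorem and constructs the projector.
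The two tools, integer-valued polynomials and theta functions, are developed
in \S\ref{sect:polya} and \S\ref{sect:theta}.  The proof is in
\S\ref{sect:proof}.  In \S\ref{sect:modp} we combine it with~\cite{Ghitza2}
to include all eigensystems (mod $p$), cuspidal or not.

\section{The elliptic case: $g=1$}\label{sect:elliptic}
This section is only motivation, and nothing later depends on it.

For $g=N=1$ the theorem is known, and one congruence is enough.  By a theorem
of Tate~\cite{Tate}, the eigenvalue of $T_l$ on a level one eigenform is
divisible by every prime above $2$, for each odd prime $l$.  Tate's proof
uses discriminant bounds, which do not control Galois representations of
large dimension.

Here is an outline of an argument that does generalize.  Suppose that the
eigenforms of all weights fall into two sets with no congruence between them,
and let $\Pi$ be the projector onto the span of the first set.  Take a cusp
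form $F$ and let $L$ be the $E_8$ lattice.  For a polynomial $P$, consider
the coefficient $\Lambda(P)$ of a fixed power of $q$ in
\begin{equation*}
  \Pi\Big(F\cdot\sum_{x\in L}P(x)\,q^{x^tx/2}\Big).
\end{equation*}
If $P$ takes integer values on $L$, the series in parentheses has integer
coefficients, although its components of the various weights may have huge
denominators.  The absence of congruences makes $\Lambda(P)$ an integer.  On
the other hand, $\Pi$ does not increase Petersson norms, so the values of
$\Lambda$ on monomials grow at most exponentially with the degree.  Since
integer-valued polynomials can be extremely small, $\Lambda$ must be a finite
combination of evaluations at points of $L$.  This is a periodicity statement
for $\Pi(F(\tau)\theta(\tau,z))$ in the variable $z$.  Modularity supplies a
second set of periods, so this function is a multiple of $\theta(\tau,z)$.
Orthogonality then leaves only the possibilities $\Pi=0$ and $\Pi=1$.

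\section{Cusp forms and nearly holomorphic forms}\label{sect:forms}
Fix $g\geq1$ and $N\geq1$, and regard $\qbar$ as a subfield of $\C$.  Put
$\Gamma=\Sp_{2g}(\Z)$, let $\Gamma(N)$ be the principal congruence subgroup,
and let $G_N=\Gamma/\Gamma(N)=\Sp_{2g}(\Z/N\Z)$.  Points of the Siegel upper
half space $\hh$ are written $\tau=X+iY$.  We put $\ee(x)=\exp(2\pi ix)$ and
$q^T=\ee(\tr T\tau)$.

A \emph{weight} is an algebraic representation $\rho:\GL_g\to\GL(W)$,
possibly reducible.  We fix a basis of $W$ in which $\rho$ is defined over
$\Z$, and call the dual basis the \emph{coordinates} on $W$.  Let
$\gamma=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ be a real
symplectic similitude with multiplier $\nu(\gamma)>0$.  We write $j=C\tau+D$
and, for $F:\hh\to W$,
\begin{equation*}
  (F|\gamma)(\tau)=\rho(j)^{-1}F(\gamma\tau).
\end{equation*}

A \emph{nearly holomorphic cusp form} is a $\Gamma(N)$-invariant function $F$
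which is a polynomial in $Y^{-1}$ with holomorphic coefficients, and such
that the Fourier expansion of every $F|\delta$, $\delta\in\Gamma$, involves
only positive definite $T$.  These form a space $\nh_\rho$, and the
holomorphic ones form the space $S_\rho$ of Siegel cusp forms.  The
coefficient of $q^T$ in $F$ is a polynomial in $Y^{-1}$; we denote its
\emph{constant term} by $a(T,F)$.  Elements of $\nh_\rho$ decrease rapidly on
Siegel sets, and those of bounded degree in $Y^{-1}$ form a
finite-dimensional space.  A $\mathrm{U}(g)$-invariant hermitian norm on $W$
gives the Petersson norm, whose square is
\begin{equation*}
  \int_{\Gamma(N)\backslash\hh}|\rho(Y^{1/2})F(\tau)|^2\,
  \frac{dX\,dY}{\det Y^{g+1}}.
\end{equation*}
A general reference is~\cite{Shimura}.

Let $\Delta$ be the group of rational symplectic similitudes with positive
multiplier which are integral at the primes dividing $N$ and congruent to $1$
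modulo $N$.  The \emph{Hecke algebra} $\hecke$ is the $\Z$-span of the double
cosets $t=\Gamma(N)\gamma\Gamma(N)=\coprod\Gamma(N)\gamma_i$ with
$\gamma\in\Delta$, acting by $F|t=\sum F|\gamma_i$.  For $N=1$ it is the
full Hecke algebra of $\GSp_{2g}$.  In general it consists of the
correspondences away from $N$ that preserve a symplectic level structure.  For
a prime $p$ we put $\Delta_p=\Delta\cap\GL_{2g}(\Z_{(p)})$, and we let
$\hecke_p\subset\hecke$ be the corresponding algebra of operators \emph{away
from $Np$}.

The algebra $\hecke$ is commutative.  It commutes with $G_N$ and with
homomorphisms of weights, and it does not increase the degree in $Y^{-1}$.
For irreducible $\rho$, the Petersson adjoint of the operator attached to
$\gamma$ is a multiple of the one attached to $\gamma^{-1}$.  Hence every
$\nh_\rho$ is the orthogonal direct sum of its Hecke eigenspaces.

The arithmetic input is the following standard statement (see \S\S9--10
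of~\cite{Shimura} and Chapter~V of~\cite{FC}).
\begin{fact}\label{fact:arith}
  The space $S_\rho$ is spanned by forms with rational Fourier coefficients.
  Thus $s\in\Aut(\C)$ acts on it through the coefficients, $F\mapsto F^s$.
  \begin{enumerate}
  \item We have $(F|t)^s=F^s|t$ for $t\in\hecke$, and
    $(F|\delta)^s=F^s|\delta'$ for $\delta\in G_N$, where
    $\delta\mapsto\delta'$ is conjugation by an element of
    $\GSp_{2g}(\Z/N\Z)$ depending only on $s$.
  \item If $F$ has algebraic coefficients then, after multiplying $F$ by a
    positive integer, the coordinates of all $a(T,F|\delta)$ with
    $\delta\in\Gamma$ are algebraic integers.
  \end{enumerate}
\end{fact}
A form with the last property will be called \emph{integral}.

Finally, we need the lowering operator.  For a symmetric matrix $S$, let
$(\partial F)(S)$ be the derivative of $F$ with respect to the variable
$Y^{-1}$ in the direction $S$.  We give $\partial F$ the weight
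$\Hom(\Sym^2,\rho)$, where $\GL_g$ acts on symmetric matrices by
$S\mapsto jSj^t$.  The identity
\begin{equation}\label{eq:yinv}
  \operatorname{Im}(\gamma\tau)^{-1}
  =\nu(\gamma)^{-1}\big(jY^{-1}j^t-2i\,jC^t\big)
\end{equation}
shows that
\begin{equation}\label{eq:lower}
  (\partial F)|\gamma=\nu(\gamma)\,\partial(F|\gamma).
\end{equation}
So $\partial$ preserves nearly holomorphic cusp forms, and it multiplies the
eigenvalue of the double coset of $\gamma$ by $\nu(\gamma)$.

\section{Hecke eigensystems and congruences}\label{sect:eigen}
By a \emph{place} we mean a non-archimedean place $v$ of $\qbar$.  We write
$p$ for its residue characteristic, $\oh_v\subset\qbar$ for its valuation
ring, and $\C_v$ for the completion of $\qbar$.

Since $\Gamma$ is transitive on rational Lagrangian subspaces, every
$\gamma\in\Delta_p$ can be written as
\begin{equation}\label{eq:iwasawa}
  \gamma=\delta\beta,\qquad\delta\in\Gamma,\qquad
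  \beta=\begin{pmatrix}*&*\\0&D\end{pmatrix},\quad D\in\GL_g(\Z_{(p)}).
\end{equation}
Each Fourier coefficient of $F|\gamma$ is then a root of unity times
$\rho(D)^{-1}a(T',F|\delta)$ for some $T'$.  So if $F\in S_\rho$ is
integral, then
\begin{equation}\label{eq:norm}
  \|F\|_v:=\sup|\ell(a(T,F|\gamma))|_v\leq1,
\end{equation}
the supremum being over all $\gamma\in\Delta_p$, all $T$, and all
coordinates $\ell$.

\begin{lem}\label{lem:eigen}
  The eigensystem $\Phi:\hecke\to\C$ of an eigenform in $\nh_\rho$ takes
  values in a number field, and $\Phi(\hecke_p)\subset\oh_v$ for every
  place $v$.
\end{lem}
\begin{proof}
  Apply $\partial$ as often as possible without getting zero.
  By~\eqref{eq:lower}, this reduces us to $S_\rho$.
  Fact~\ref{fact:arith} gives the first claim, and shows that $\Phi$ belongs
  to an integral eigenform $F$.  The second claim holds because
  $\|F|t\|_v\leq\|F\|_v$ for $t\in\hecke_p$.
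\end{proof}

Two eigensystems are \emph{congruent at $v$} if their restrictions to
$\hecke_p$ agree modulo the maximal ideal of $\oh_v$.

A \emph{type} is an irreducible complex representation $\sigma$ of $G_N$.  A
form has type $\sigma$ if it lies in the $\sigma$-isotypic component.  Fix
\begin{itemize}
\item a set $\types$ of types, stable under $\Aut(\C)$ and under conjugation
  by $\GSp_{2g}(\Z/N\Z)$;
\item a bound $K\in\Z\cup\{-\infty\}$.
\end{itemize}
We call $F\in S_\rho$ \emph{admissible} if it is a sum of forms with types in
$\types$, and the highest weight $(k_1\geq\dots\geq k_g)$ of every constituent
of $\rho$ has $k_g\geq K$.  An eigensystem is admissible if it belongs to an
admissible form.  If $\types$ contains all types and $K=-\infty$, every
holomorphic cusp form is admissible.  By Fact~\ref{fact:arith}, the
admissible forms of a given weight are stable under $\Aut(\C)$, so they are
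spanned by forms with rational coefficients.

\begin{thm}\label{thm:main}
  Let $g\geq1$ and $N\geq1$, and let $\Phi$ and $\Phi'$ be admissible
  eigensystems.  Suppose that either
  \begin{enumerate}
  \item[(a)] $\types$ is the set of all types, or
  \item[(b)] $\Phi$ and $\Phi'$ belong to admissible forms of the same type.
  \end{enumerate}
  Then there are admissible eigensystems
  $\Phi=\Phi_0,\Phi_1,\dots,\Phi_r=\Phi'$ and places $v_1,\dots,v_r$ such
  that $\Phi_{i-1}$ and $\Phi_i$ are congruent at $v_i$ for every $i$.
\end{thm}

We say that two admissible eigensystems are \emph{linked} if such a chain
exists.  This is an equivalence relation.  From now on, $\class$ denotes one
equivalence class.

\begin{lem}\label{lem:galois}
  The class $\class$ is stable under $\Aut(\C)$.
\end{lem}
\begin{proof}
  Let $\Phi\in\class$ take values in the finite Galois extension $E/\Q$.  Its
  conjugates are admissible.  If $s$ lies in the inertia group at $v$, then
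  any conjugate of $\Phi$ is congruent at $v$ to its image under $s$.  By
  Minkowski's theorem, the inertia groups generate the Galois group of $E$.
\end{proof}

Fix a place $v_0$ above $2$.  For each $\rho$, let $\Pi$ be the orthogonal
projector of $\nh_\rho$ onto the sum of the eigenspaces whose eigensystem is
congruent at $v_0$ to a member of $\class$.

\begin{lem}\label{lem:proj}
  The projector $\Pi$ commutes with $G_N$, with homomorphisms of weights, and
  with $\partial$.  On admissible forms it is the projector onto the
  eigensystems in $\class$, and it commutes with $\Aut(\C)$.

  Let $G\in\nh_\rho$ and let $v$ be a place.  Suppose that $G$ is admissible
  or that $v=v_0$.  Then there are finitely many $c_i\in\oh_v$ and
  $\gamma_i\in\Delta_p$ such that
  \begin{equation}\label{eq:integral}
    \Pi G=\sum_ic_i\,G|\gamma_i.
  \end{equation}
\end{lem}
\begin{proof}
  Commutation with $\partial$ follows from~\eqref{eq:lower}, since
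  $\nu(\gamma)\equiv1\pmod 2$ for $\gamma\in\Delta_2$.  The other claims of
  the first paragraph follow from the definitions and
  Lemma~\ref{lem:galois}.

  Let $\Phi$ run through the eigensystems occurring in $\Pi G$, and $\Phi'$
  through those occurring in $G-\Pi G$.  Under either hypothesis, $\Phi$ and
  $\Phi'$ are not congruent at $v$.  Choose $t_{\Phi,\Phi'}\in\hecke_p$ on
  which they differ by a unit of $\oh_v$.  Then
  \begin{equation*}
    1-\prod_\Phi\Big(1-\prod_{\Phi'}
    \frac{t_{\Phi,\Phi'}-\Phi'(t_{\Phi,\Phi'})}
    {\Phi(t_{\Phi,\Phi'})-\Phi'(t_{\Phi,\Phi'})}\Big)
    \in\hecke_p\otimes\oh_v
  \end{equation*}
  sends $G$ to $\Pi G$.
\end{proof}

We will apply~\eqref{eq:integral} with $\rho$ reducible, so that the same
$c_i$ and $\gamma_i$ serve for finitely many forms of different weights.

\section{Integer-valued polynomials}\label{sect:polya}
We use the non-archimedean Stone--Weierstrass theorem.
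\begin{fact}[Kaplansky~\cite{Kaplansky}]\label{fact:sw}
  Let $Z$ be a profinite set.  A $\C_v$-algebra of continuous functions
  $Z\to\C_v$ which contains the constants and separates points is uniformly
  dense in the algebra of all continuous functions.
\end{fact}

The next result is a variant of P\'olya's theorem, stated for linear forms
on polynomials.

\begin{prop}\label{prop:polya}
  Let $\Lambda:\qbar[w_1,\dots,w_s]\to\qbar$ be linear, and suppose that
  \begin{enumerate}
  \item[(i)] there is $C\geq1$ such that $\Lambda(w^a)\in\Q(i)$ and
    $|\Lambda(w^a)|\leq C^{|a|+1}$ for all monomials $w^a$;
  \item[(ii)] $|\Lambda(P)|_v\leq\sup_{w\in\Z[i]^s}|P(w)|_v$ for all $P$ and
    all places $v$.
  \end{enumerate}
  Then $\Lambda$ is a finite linear combination of evaluations at points of
  $\Z[i]^s$.
\end{prop}
\begin{proof}
  For $P=\sum c_aw^a$ put $\|P\|=\sum|c_a|C^{|a|}$.  This norm is
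  submultiplicative, and $|\Lambda(P)|\leq C\|P\|$.

  We first find a nonconstant $u\in\Q[w]$, in one variable, with
  $u(\Z[i])\subset\Z[i]$ and $\|u\|<1$.  Let $d_k$ be the largest divisor of
  $k!$ composed of primes congruent to $1$ modulo $4$, and put
  \begin{equation*}
    u_k=w(w-1)\cdots(w-k+1)/d_k.
  \end{equation*}
  The completions of $\Z[i]$ at such primes are equal to $\Z_p$, so
  $u_k(\Z[i])\subset\Z[i]$.  The sum of $(\log p)/p$ over these primes
  diverges, so $(\log d_k)/k\to\infty$.  In the space of real polynomials of
  degree less than $n$, the lattice spanned by $u_0,\dots,u_{n-1}$ has
  covolume $(d_0\cdots d_{n-1})^{-1}$.  The convex body $\|P\|<1$ has volume
  $2^n/(n!\,C^{n(n-1)/2})$.  For large $n$, Minkowski's convex body theorem
  gives a nonzero lattice point $u$ with $\|u\|<1$.  It is not constant,
  because a constant in the lattice is an integer.

  The polynomials $\prod_ku(w_k)^{n_k}w_k^{a_k}$, with $n_k\geq0$ and
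  $0\leq a_k<\deg u$, form a basis of the polynomial ring.  By (i) and (ii),
  $\Lambda$ takes values in $\Z[i]$ on them.  These values are
  $O(\|u\|^{n_1+\dots+n_s})$, so they vanish once $n_1+\dots+n_s\geq M$, for
  some $M$.  Thus $\Lambda$ kills the ideal generated by the $u(w_k)^M$.

  Let $R_v$ be the closure of $\Z[i]$ in $\C_v$.  By (ii) and
  Fact~\ref{fact:sw}, $\Lambda$ extends to a bounded measure on $R_v^s$.
  This measure is annihilated by each $u(w_k)^M$.  So it is a combination of
  evaluations at the finitely many points of $R_v^s$ whose coordinates are
  roots of $u$.  Evaluations at distinct points of $\qbar^s$ are linearly
  independent on polynomials, so the set of points that really occur does not
  depend on $v$.  If $\alpha$ is a coordinate of one of them, then
  $\alpha\in R_v$ for every $v$.  Hence $\alpha$ is an algebraic integer and
  every prime of $\Q(i)$ splits completely in $\Q(i,\alpha)$.  It follows that
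  $\alpha\in\Z[i]$.
\end{proof}

\section{Theta functions}\label{sect:theta}
Fix a multiple $m$ of $8$ with $m\geq2g$, and let $L\subset\Q^m$ be the sum
of $m/8$ copies of the $E_8$ lattice in its usual coordinates.  We regard
elements of $L^g$ as $m\times g$ matrices.  For a complex $m\times g$ matrix
$z$, put
\begin{equation*}
  \theta(\tau,z)=\sum_{x\in L^g}q^{x^tx/2}\,\ee(\tr x^tz),\qquad
  \theta^*(\tau,z)=\exp\Big(\frac{\pi}{2}\tr zY^{-1}z^t\Big)\theta(\tau,z).
\end{equation*}
Since $L$ is even and unimodular, we have the classical transformation law
\begin{equation}\label{eq:jacobi}
  \theta(\delta\tau,zj^{-1})=\det(j)^{m/2}\,
  \ee\big(\tfrac12\tr zj^{-1}Cz^t\big)\,\theta(\tau,z)
  \qquad(\delta\in\Gamma);
\end{equation}
see~\cite{EZ} and~\cite{Ziegler}.  For fixed $\tau$, the function
$\theta(\tau,\cdot)$ is nonzero and quasi-periodic for the lattice
$L^g\tau+L^g$.  Any entire function with the same factors of automorphy is a
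constant multiple of it.  Indeed, its Fourier coefficients are indexed by the
self-dual lattice $L^g$, and the periods $L^g\tau$ determine them all from one
of them.

Let $\Pol_n$ be the space of homogeneous polynomials of degree $n$ in $z$,
with $j\in\GL_g$ acting by $\varphi(z)\mapsto\varphi(zj)$.  It is a polynomial
representation.  We give it the mean square norm on the unit sphere, which
differs from the supremum norm by a factor at most exponential in $n$.  A
subscript $n$ will denote the part of degree $n$ of a power series in $z$.
By~\eqref{eq:yinv} and~\eqref{eq:jacobi}, $\theta^*_n$ is a
$\Gamma$-invariant nearly holomorphic form of weight
$\det^{m/2}\otimes\Pol_n$.  It satisfies
\begin{equation}\label{eq:heat}
  (\partial\theta_n^*)(S)=\frac{\pi}{2}\tr(zSz^t)\,\theta^*_{n-2}.
\end{equation}
For $Y\geq\varepsilon I$, the inequality $2ab\leq a^2/2+2b^2$ gives
\begin{equation*}
  |\theta^*(\tau,zY^{1/2})|\leq
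  e^{5\pi|z|^2/2}\sum_{x\in L^g}e^{-\pi\varepsilon|x|^2/2}.
\end{equation*}
Cauchy's inequality on the sphere of radius $\sqrt n$ then yields
\begin{equation}\label{eq:cauchy}
  \sup_{|z|=1}|\theta_n^*(\tau,zY^{1/2})|\leq C^{n+1}n^{-n/2}
  \qquad(Y\geq\varepsilon I),
\end{equation}
with $C$ independent of $n$ and $\tau$, and with the convention $0^0=1$.

For a polynomial $P(x)$ on $m\times g$ matrices, let $\ell_P$ be the linear
form on power series in $z$ which applies $P\big((2\pi i)^{-1}\partial/\partial
z\big)$ and evaluates at $z=0$.  Thus $\ell_P(\ee(\tr x^tz))=P(x)$.

Suppose that $U\subset\C^m$ is a subspace defined over $\qbar$ on which the
bilinear form $u^tu'$ vanishes.  A \emph{$U$-polynomial} is a polynomial over
$\qbar$ in the entries of the vectors $x^tu$, for algebraic $u\in U$.  For
such $P$, the form $\ell_P$ factors through restriction to $z\in U^g$.  This
restriction is a homomorphism of weights, and $\theta^*=\theta$ on $U^g$
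because $z^tz=0$ there.  So if $F$ is admissible, the restriction of
$F\theta_n^*$ to $U^g$ is a \emph{holomorphic} admissible form.

\begin{lem}\label{lem:padic}
  Let $F$ be admissible and integral, let $\ell$ be a coordinate, and fix $T$.
  For a polynomial $P$ over $\qbar$, put
  \begin{equation*}
    \Lambda(P)=\sum_{n\leq\deg P}
    (\ell\otimes\ell_P)\,a\big(T,\Pi(F\theta^*_n)\big).
  \end{equation*}
  Then $\Lambda(P)\in\qbar$.  If $P$ is a $U$-polynomial or if $v=v_0$, then
  $|\Lambda(P)|_v\leq\sup_{x\in L^g}|P(x)|_v$.
\end{lem}
\begin{proof}
  Let $\gamma=\delta\beta$ be as in~\eqref{eq:iwasawa}.  Then
  $\theta^*|\gamma=\theta^*|\beta$.  By~\eqref{eq:yinv}, the constant term in
  $Y^{-1}$ of $\ell_P((F\theta^*)|\gamma)$ is
  \begin{equation}\label{eq:translate}
    (F|\gamma)(\tau)\,\det(D)^{-m/2}
    \sum_{x\in L^g}P(xD^{-t})\,\ee\big(\tfrac12\tr(x^tx\cdot\beta\tau)\big).
  \end{equation}
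  By~\eqref{eq:norm}, each coordinate of each Fourier coefficient
  of~\eqref{eq:translate} is a finite $\oh_v$-linear combination of values of
  $P$ on $L^g\otimes\Z_{(p)}$.  In this set $L^g$ is $p$-adically dense.  Now
  apply~\eqref{eq:integral} to the direct sum of the $F\theta_n^*$ with
  $n\leq\deg P$ if $v=v_0$, and to its restriction to $U^g$ if $P$ is a
  $U$-polynomial.
\end{proof}

We also need to know that $\theta$ detects functions on
$\Gamma\backslash\Sp_{2g}(\R)$.  On this quotient, put
\begin{equation*}
  \vartheta(\gamma,z)=(\theta^*|\gamma)(iI,z)
  =\det(j)^{-m/2}\theta^*(\gamma\cdot iI,zj^{-1}),\qquad j=Ci+D.
\end{equation*}

\begin{lem}\label{lem:detect}
  Let $u$ be a continuous, rapidly decreasing function on
  $\Gamma\backslash\Sp_{2g}(\R)$.  If
  $\int u(\gamma)|\vartheta(\gamma,z)|^2\,d\gamma=0$ for all $z$, then $u=0$.
\end{lem}
\begin{proof}
  Identify $z=a'i+b'$ with the real $m\times2g$ matrix $(a',b')$, and put
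  $\langle(\lambda,\mu),(a,b)\rangle=\tr(\lambda^tb-\mu^ta)$.  Let
  $\tau=\gamma\cdot iI$ and $(a,b)=(a',b')\gamma^{-1}$.  Then
  $zj^{-1}=a\tau+b$, and
  \begin{equation*}
    e^{-\pi|z|^2}|\vartheta(\gamma,z)|^2=\det Y^{m/2}\,
    \Big|\sum_{x\in L^g}q^{(x+a)^t(x+a)/2}\,\ee(\tr x^tb)\Big|^2.
  \end{equation*}
  The right side is periodic in $(a,b)$ for $L^{2g}$.  Unfolding the sum
  turns its Fourier coefficient at $(\lambda,\mu)\in L^{2g}$ into
  \begin{equation*}
    \pm\det Y^{m/2}\,e^{-\pi\tr(\lambda Y\lambda^t)/2}
    \int e^{-2\pi\tr aYa^t}\,\ee\big(\tr a^t(\lambda X+\mu)\big)\,da
    =\pm2^{-mg/2}e^{-\pi|(\lambda,\mu)\gamma|^2/2}.
  \end{equation*}
  The pairing is invariant under $\gamma$, so
  \begin{equation*}
    e^{-\pi|z|^2}|\vartheta(\gamma,z)|^2
    =\int\ee(\langle\xi,z\rangle)\,d\kappa_\gamma(\xi),
  \end{equation*}
  where $\kappa_\gamma$ is the discrete measure with mass
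  $\pm2^{-mg/2}e^{-\pi|\xi|^2/2}$ at each $\xi\in L^{2g}\gamma$.  It depends
  only on $\Gamma\gamma$, and its total variation has moderate growth.  The
  finite measure $\kappa=\int u(\gamma)\kappa_\gamma\,d\gamma$ has Fourier
  transform zero, so it vanishes.

  Since $m\geq2g$, we can choose $\xi_0\in L^{2g}$ whose columns are part of a
  basis of $L$.  The map $\gamma\mapsto\xi_0\gamma$ embeds $\Sp_{2g}(\R)$ as
  a closed subset.  A matrix $h$ with $\xi_0h\in L^{2g}$ is integral, so this
  subset meets $L^{2g}\gamma$ exactly in $\xi_0\Gamma\gamma$.  The
  restriction of $\kappa$ to it is therefore
  $u(\gamma)\kappa_\gamma(\{\xi_0\gamma\})\,d\gamma$.  The second factor never
  vanishes, so $u=0$.
\end{proof}

\section{Proof of the main result}\label{sect:proof}
We first show that $\Pi$ preserves divisibility by $\theta$.  We deduce that
it is a scalar on each type, and then we compare the scalars.

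\begin{prop}\label{prop:divide}
  For every admissible $F\in S_\rho$ there is a unique $F'\in S_\rho$ with
  \begin{equation*}
    \Pi(F\theta_n^*)=F'\theta_n^*\qquad\text{for all }n\geq0.
  \end{equation*}
  The map $F\mapsto F'$ is linear and idempotent, and it commutes with $G_N$.
\end{prop}
\begin{proof}
  Put $\Psi^*_n=\Pi(F\theta_n^*)$, and define a formal power series in $z$ by
  \begin{equation}\label{eq:psi}
    \Psi=\Psi_F=\exp\Big(-\frac{\pi}{2}\tr zY^{-1}z^t\Big)\sum_n\Psi_n^*.
  \end{equation}
  The projector $\Pi$ commutes with $\partial$ and with the homomorphism of
  weights on the right of~\eqref{eq:heat}.  So the $\Psi_n^*$ also
  satisfy~\eqref{eq:heat}, which means that $\partial\Psi=0$.  Thus each
  $\Psi_n$ is holomorphic in $\tau$, with Fourier expansion
  $\sum_{T>0}a(T,\Psi_n^*)q^T$.

  \emph{Step 1: archimedean bounds.}  Below, $C$ and $A$ denote constants
  independent of $n$ and $y$, which may change from line to line.
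  By~\eqref{eq:cauchy} and the rapid decrease of the forms $F|\delta$, the
  Petersson norm of $F\theta_n^*$ is at most $C^{n+1}n^{-n/2}$.  The same
  bound holds for $\Psi_n^*$, because $\Pi$ is an orthogonal projector.

  Let $\Omega\subset\hh$ be compact.  Consider the points
  $\tau_0=X_0+iyY_0$ with $X_0+iY_0\in\Omega$ and $y\geq1$.  The polydiscs $B$
  of a fixed small radius around them all lie in one Siegel set, so they map
  to $\Gamma(N)\backslash\hh$ with bounded multiplicity.  On $B$ we have
  $C^{-1}yI\leq Y\leq CyI$.  As $\Psi_n^*$ is homogeneous of degree $n$ in
  $z$, the Petersson bound gives
  \begin{equation*}
    \Big(\int_B\sup_{|z|=1}|\Psi_n^*(\tau,z)|^2\,dX\,dY\Big)^{1/2}
    \leq C^{n+1}y^A(ny)^{-n/2}.
  \end{equation*}
  For $\tau\in B$ and $|z|=1$, the part of degree $k$ of the exponential
  in~\eqref{eq:psi} is at most $C^{k}(ky)^{-k/2}$.  Since
  $k^{-k}(n-k)^{-(n-k)}\leq2^nn^{-n}$, the last display also holds with
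  $\Psi_n$ in place of $\Psi_n^*$.  The mean value inequality for holomorphic
  functions now gives
  \begin{equation}\label{eq:pointwise}
    \sup_{|z|=1}|\Psi_n(\tau_0,z)|\leq C^{n+1}y^A(ny)^{-n/2}.
  \end{equation}
  Taking $y=1$, we see that $\Psi$ converges to a holomorphic function of
  $\tau\in\hh$ and of all $z$.  Next fix $T$, and compute the Fourier
  coefficient by integrating over $X_0$, with $Y_0=I$ and $y=\max(n,1)$.
  This gives
  \begin{equation}\label{eq:coef}
    \sup_{|z|=1}|a(T,\Psi_n^*)(z)|\leq C^{n+1}n^{-n},
  \end{equation}
  where $C$ now depends on $T$.

  \emph{Step 2: $\Psi$ is periodic in $z$ for $L^g$.}  By linearity we may
  assume that $F$ is integral and has rational coefficients.  Fix $T$ and a
  coordinate $\ell$, and let $\Lambda$ be as in Lemma~\ref{lem:padic}.

  The map $(x_1,x_2)\mapsto(-x_2,x_1)$, applied to consecutive pairs of
  coordinates, is an isometry of $L$ with square $-1$.  It makes $L$ a free
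  $\Z[i]$-module.  A basis gives an isomorphism $w:L^g\to\Z[i]^s$, with
  $s=mg/2$.  The polynomials in $w$ are the $U$-polynomials for an eigenspace
  $U$ of this isometry, and the bilinear form vanishes on $U$.

  We claim that the restriction of $\Lambda$ to $\qbar[w]$ satisfies the
  hypotheses of Proposition~\ref{prop:polya}.  Condition (ii) is
  Lemma~\ref{lem:padic}.  In the coordinates on $U^g$ dual to $w$, the
  restriction of $(2\pi i)^{-n}F\theta_n$ is an admissible form with
  coefficients in $\Q(i)$.  On such forms $\Pi$ commutes with $\Aut(\C)$, so
  $\Lambda(w^a)\in\Q(i)$.  If $|a|=n$ and $\varphi\in\Pol_n$, Cauchy's
  inequality gives
  $|\ell_{w^a}(\varphi)|\leq C^nn!\sup_{|z|=1}|\varphi(z)|$.  Together
  with~\eqref{eq:coef}, this proves (i).

  So there is a finitely supported function $c$ on $L^g$ such that
  \begin{equation}\label{eq:finite}
    \Lambda(P)=\sum_{x\in L^g}c(x)P(x)
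  \end{equation}
  for all $P\in\qbar[w]$.  The prime $2$ does not split in $\Q(i)$, so $w$
  embeds $L^g\otimes\Z_2$ in $\C_{v_0}^s$.  By Fact~\ref{fact:sw}, every
  polynomial in $x$ is a $v_0$-adic uniform limit on $L^g$ of polynomials in
  $w$.  By the case $v=v_0$ of Lemma~\ref{lem:padic}, both sides
  of~\eqref{eq:finite} are continuous for such limits.
  Hence~\eqref{eq:finite} holds for \emph{all} polynomials $P$.

  It follows that the coefficient of $q^T$ in $\ell(\Psi)$ has the same Taylor
  series as $\sum_xc(x)\ee(\tr x^tz)$.  This holds for every $T$ and $\ell$,
  so $\Psi$ is periodic.

  \emph{Step 3: division by $\theta$.}  Consider the meromorphic function
  $R_F=\Psi_F/\theta$.  Since $\Pi$ commutes with $\Gamma$, we have
  \begin{equation}\label{eq:ratio}
    R_{F|\delta}(\tau,z)=\rho(j)^{-1}R_F(\delta\tau,zj^{-1})
    \qquad(\delta\in\Gamma).
  \end{equation}
  By Step~2, every $R_F$ is periodic for $L^g$.  Taking
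  $\delta=\left(\begin{smallmatrix}0&-I\\I&0\end{smallmatrix}\right)$, for
  which $j=\tau$, we see that every $R_F$ is periodic for $L^g\tau$ as well.
  So $\Psi(\tau,\cdot)$ is entire and has the same factors of automorphy as
  $\theta(\tau,\cdot)$.  Therefore $\Psi=F'(\tau)\theta$ for a unique
  function $F'$.

  The value $F'(\tau)$ is the mean of $\Psi(\tau,z)$ over real $z$ modulo
  $L^g$.  So $F'$ is holomorphic, and its Fourier expansion involves only
  $T>0$.  By~\eqref{eq:ratio} we have $(F|\delta)'=F'|\delta$.  Hence $F'$ is
  an admissible element of $S_\rho$.  Finally, $F''=F'$ because $\Pi^2=\Pi$.
\end{proof}

\begin{prop}\label{prop:scalar}
  Let $\sigma\in\types$ be the type of some nonzero admissible form.  Then
  $\Pi$ acts on all admissible forms of type $\sigma$ by a single scalar
  $c(\sigma)\in\{0,1\}$.
\end{prop}
\begin{proof}
  Suppose that there are nonzero admissible forms $F$ and $G$ of type
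  $\sigma$, possibly of different weights, with $F'=F$ and $G'=0$.  Both
  conditions define $G_N$-stable subspaces.  So we may assume that $F$ and $G$
  generate irreducible representations and correspond under an isomorphism
  between them.  Then
  \begin{equation}\label{eq:schur}
    \sum_{\delta\in G_N}(F|\delta)(\tau)\otimes\overline{(G|\delta)(\tau')}
  \end{equation}
  is not identically zero: under that isomorphism it becomes the tensor
  $\sum_\delta(F|\delta)\otimes\overline{F|\delta}$, which has positive
  trace.

  For coordinates $\ell_1$ and $\ell_2$, define functions on
  $\Gamma(N)\backslash\Sp_{2g}(\R)$ by $f_1(\gamma)=\ell_1((F|\gamma)(iI))$
  and $f_2(\gamma)=\ell_2((G|\gamma)(iI))$.  We claim that
  \begin{equation*}
    \int_{\Gamma(N)\backslash\Sp_{2g}(\R)}f_1(\gamma)\vartheta_n(\gamma,z)\,
    \overline{f_2(\gamma)\vartheta_{n'}(\gamma,z)}\,d\gamma=0
  \end{equation*}
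  for all $n$, $n'$ and $z$.  Indeed, integrating first over the maximal
  compact subgroup $\mathrm{U}(g)$ turns this into the Petersson product of
  $\psi(F\theta_n^*)$ with $G\theta_{n'}^*$, for some homomorphism of weights
  $\psi$.  The first form is in the image of $\Pi$ and the second is in its
  kernel.

  By~\eqref{eq:cauchy} we may sum over $n$ and $n'$.  Lemma~\ref{lem:detect}
  then applies to
  $u(\gamma)=\sum_{\delta\in G_N}f_1(\delta\gamma)\overline{f_2(\delta\gamma)}$
  and shows that $u=0$.  So~\eqref{eq:schur} vanishes for $\tau=\tau'$.  It is
  holomorphic in $\tau$ and antiholomorphic in $\tau'$, so it vanishes
  identically, a contradiction.

  Since $F\mapsto F'$ is idempotent, there is therefore $c\in\{0,1\}$ with
  $F'=cF$ for all admissible $F$ of type $\sigma$.  In particular
  $\Pi(F\theta_0)=cF\theta_0$, where $\theta_0=\theta(\tau,0)$.

  It remains to remove $\theta_0$.  If $\Pi\neq c$ on the admissible forms of
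  type $\sigma$, there is a nonzero integral form $F$ among them with
  $\Pi F=(1-c)F$.  Then $\Pi-c$ sends the pair $(F,F\theta_0)$ to $(\pm F,0)$.
  Apply~\eqref{eq:integral} at $v_0$ to this pair, translate by any
  $\gamma\in\Delta_2$, and subtract the second component from the first.  We
  obtain
  \begin{equation*}
    F|\gamma=\sum_ic_i\,(F|\gamma_i\gamma)\,(1-\theta_0|\gamma_i\gamma),
    \qquad c_i\in\oh_{v_0},\quad\gamma_i\in\Delta_2.
  \end{equation*}
  All Fourier coefficients of $1-\theta_0|\gamma_i\gamma$ lie in
  $2\oh_{v_0}$: in~\eqref{eq:translate} we have $\det D\equiv1\pmod2$, and
  for $P=1$ the terms $x$ and $-x$ are equal.  Thus
  $\|F\|_{v_0}\leq|2|_{v_0}\|F\|_{v_0}$.  By~\eqref{eq:norm} this forces
  $F=0$, a contradiction.
\end{proof}

\begin{prop}\label{prop:types}
  Suppose that $\types$ is the set of all types.  Then $c(\sigma)$ does not
  depend on $\sigma$.
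\end{prop}
\begin{proof}
  Let $p$ divide $N$, and let $p^r$ be the exact power dividing $N$.  Let
  $V_p$ be the permutation representation of $\Sp_{2g}(\Z/p^r\Z)$ on the
  primitive row vectors in $(\Z/p^r\Z)^{2g}$.  Suppose that $c(\sigma)$ is
  defined.  We will show that for every constituent $\sigma'$ of
  $\sigma\otimes V_p$, the scalar $c(\sigma')$ is defined and equals
  $c(\sigma)$.  This suffices, because $V_p$ is faithful, so its tensor powers
  contain every irreducible representation of $\Sp_{2g}(\Z/p^r\Z)$, and $G_N$
  is the product of these groups.

  We realize $V_p$ by theta functions with characteristics.  For a rational
  $m\times2g$ matrix $\xi=(\lambda,\mu)$, put
  \begin{equation*}
    \theta[\xi](\tau,z)=q^{\lambda^t\lambda/2}\,
    \ee\big(\tr\lambda^tz+\tfrac12\tr\lambda^t\mu\big)\,
    \theta(\tau,z+\lambda\tau+\mu).
  \end{equation*}
  The action of $\delta\in\Gamma$ which fixes $\theta$ in~\eqref{eq:jacobi}
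  sends $\theta[\xi]$ to $\theta[\xi\delta]$.  Adding
  $\eta=(\lambda',\mu')\in L^{2g}$ to $\xi$ multiplies $\theta[\xi]$ by
  $\ee(\frac12\langle\xi,\eta\rangle+\frac12\tr\lambda'^t\mu')$.  These are
  the usual relations in the Jacobi group~\cite{EZ,Ziegler}.  Since
  $L\otimes\Z_p$ is a sum of hyperbolic planes, there is $b\in L$ with
  $b\notin pL$ and $b^tb\equiv0\pmod{2p^r}$.  For a row vector $u\in\Z^{2g}$,
  the function $\theta^u=\theta[bu/p^r]$ then depends only on $u$ modulo
  $p^r$, and $\delta$ sends it to $\theta^{u\delta}$.

  Choose an integer $d>0$ such that $p$ does not split in $\Q(\sqrt{-d})$.
  Choose a skew-symmetric rational $m\times m$ matrix with square $-d$; on
  $\Q^8$ one can take multiplication by a pure octonion of norm $d$.  Let $U$
  be one of its eigenspaces and $\overline U$ the other.  The bilinear form
  vanishes on $U$.  Let $v$ be a place above $p$.  A vector over $\Q$ or
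  $\Q_p$ which is orthogonal to $U$ is also orthogonal to its conjugate
  $\overline U$, and so is zero.  By Fact~\ref{fact:sw}, the $U$-polynomials
  are therefore dense in the continuous functions $L^g\otimes\Z_p\to\C_v$.
  For the rest of the proof, $z$ is restricted to $U^g$ unless we say
  otherwise.  If $F$ is admissible, so is each $F\theta^u_n$.

  Let $F$ be admissible of type $\sigma$, and put $c=c(\sigma)$.  We claim
  that
  \begin{equation}\label{eq:char}
    (\Pi-c)(F\theta_n^u)=0\qquad\text{for all $n$ and all primitive $u$}.
  \end{equation}
  By linearity and the action of $\Gamma$, we may assume that $F$ is integral
  and that $u=(0,\dots,0,1)$.  Then $\theta^u$ is the series for $\theta$ with
  the term $x$ multiplied by $\chi(x)=\ee(b^tx_g/p^r)$, where $x_g$ is the
  last column of $x$.  We regard $\chi$ as a locally constant function on
  $L^g\otimes\Z_p$.  For $\gamma=\delta\beta$ as in~\eqref{eq:iwasawa}, we
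  have $\delta\equiv\beta^{-1}\pmod{p^r}$.  So $\theta^{u\delta}$ is the same
  series with $\chi(xD^{-t})$ in place of $\chi(x)$.  Consequently
  $\ell_P((F\theta^u)|\gamma)$ is given by~\eqref{eq:translate} with $P$
  replaced by $\chi P$.

  Let $P$ and $P_1$ be $U$-polynomials.  Apply~\eqref{eq:integral} to the
  direct sum of the forms $F\theta_n^u$ and $F\theta_n$, for $n$ up to the
  larger of the two degrees.  As in Lemma~\ref{lem:padic}, we find that all
  coordinates of all Fourier coefficients of
  \begin{equation*}
    \ell_P\big((\Pi-c)(F\theta^u)\big)-\ell_{P_1}\big((\Pi-c)(F\theta)\big)
  \end{equation*}
  have $v$-adic absolute value at most $\sup_{L^g}|\chi P-P_1|_v$.  The second
  term is zero by Proposition~\ref{prop:scalar}, because $F\theta_n$ has type
  $\sigma$.  We can choose $P_1$ arbitrarily close to $\chi P$.  So the first
  term is zero for every $P$, which proves~\eqref{eq:char}.

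  Now let $F$ run through an irreducible space $M$ of admissible forms of type
  $\sigma$.  The map $F\otimes u\mapsto(F\theta^u_n)_{n\geq0}$ on
  $M\otimes V_p$ commutes with $G_N$, and we check that it is injective.
  Suppose that $\sum_uF_u\theta^u=0$ for $z\in U^g$.  Each Fourier coefficient
  in $\tau$ of this sum is a finite combination of functions $\ee(\tr x^tz)$
  with $x$ rational.  These remain distinct on $U^g$, so the relation holds
  for all $z$.  The function $\theta^u/\theta$ transforms under the period
  lattice by the character $\eta\mapsto\ee(\langle bu/p^r,\eta\rangle)$.
  These characters are distinct, since $b\notin pL$ and $L$ is unimodular.
  Hence all $F_u$ vanish.

  So every constituent $\sigma'$ of $\sigma\otimes V_p$ occurs in the span of
  the $F\theta_n^u$ for some $n$, and~\eqref{eq:char} gives $c(\sigma')=c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
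  Since $\hecke$ commutes with $G_N$, the eigensystems $\Phi$ and $\Phi'$
  belong to admissible forms $F$ and $G$ of some types $\sigma$ and $\sigma'$.
  In case (b) we take $\sigma=\sigma'$.  Let $\class$ be the class of $\Phi$.
  Then $\Pi F=F$, so $c(\sigma)=1$.  In case (a), Proposition~\ref{prop:types}
  gives $c(\sigma')=1$.  In both cases Proposition~\ref{prop:scalar} gives
  $\Pi G=G$, and so $\Phi'\in\class$.
\end{proof}

\section{Comparison with eigensystems (mod $p$)}\label{sect:modp}
Suppose that $N\geq3$ and $p\nmid N$.  A Hecke eigensystem (mod $p$) is one
that occurs in the sections of an automorphic bundle on the moduli space
$\mathscr{A}_{g,N}\otimes\fpbar$.  The section need not be cuspidal, and it
need not lift to characteristic zero.  We regard the eigensystem as a
homomorphism $\hecke_p\to\fpbar$.

\begin{fact}[Ghitza~\cite{Ghitza2}]\label{fact:ghitza}
  Every Hecke eigensystem (mod $p$) of genus $g$ and level $N$ belongs to a
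  cusp form (mod $p$) of the same genus and level, in some weight.
\end{fact}

\begin{cor}\label{cor:modp}
  Let $N\geq3$, and let $p$ and $p'$ be primes not dividing $N$.  Given Hecke
  eigensystems $\phi$ (mod $p$) and $\phi'$ (mod $p'$) of genus $g$ and level
  $N$, there are cuspidal eigensystems $\Phi_0,\dots,\Phi_r$ in characteristic
  zero, of genus $g$ and level $N$, such that $\Phi_0$ reduces to $\phi$,
  $\Phi_r$ reduces to $\phi'$, and consecutive terms are congruent at some
  place.
\end{cor}
\begin{proof}
  By Fact~\ref{fact:ghitza}, $\phi$ belongs to a cusp form (mod $p$) of some
  weight $\rho$.  Multiplication by the Hasse invariant shows that it also
  occurs in weight $\rho\otimes\det^{k(p-1)}$ for every $k\geq0$.  The cusp
  forms of these weights are, by the definition in~\cite{Ghitza2}, the
  sections of a fixed coherent sheaf on the arithmetic Satake compactification
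  twisted by powers of an ample line bundle.  For large $k$ they all lift to
  characteristic zero, by Serre's vanishing theorem.  The Deligne--Serre lemma
  (Lemme~6.11 of~\cite{DS}) says that an eigensystem in the reduction of a
  lattice is the reduction of an eigensystem in characteristic zero.  This
  gives $\Phi_0$.  We lift $\phi'$ in the same way and apply
  Theorem~\ref{thm:main}(a).
\end{proof}

\begin{rem}
  We may take for $\phi$ the eigensystem of the constant function $1$, which
  sends each double coset to its degree.  So for $N\geq3$, every cuspidal
  Siegel eigenform of level $N$ is reached from the trivial eigensystem by
  finitely many congruences in level $N$.
\end{rem}

\end{document}
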